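# A short proof of well-posedness for exchange-driven growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Esenturk's existence and uniqueness theorems for the exchange-driven growth equations from one elementary lemma. It treats general and symmetric kernels together, and it also gives the sharper existence theorems of Schlichting and of Si and Giri, without the de la Vallée-Poussin theorem. The idea is that the minimum of two Lyapunov functions of a birth–death chain is again a Lyapunov function. Two independent complements show that the hypotheses are sharp.

## 1. Setting and results

Indices run over $\{0,1,2,\dots\}$. A kernel is a function $K(j,k)\ge0$ with $K(0,k)=0$. It is *nearly symmetric* if $K(j,k)=K(k,j)$ for $j,k\ge1$. Put

$$a_j[c]=\sum_kK(k,j)c_k,\qquad b_j[c]=\sum_kK(j,k)c_k,$$

$$Q_j(c,u)=a_{j-1}[c]\,u_{j-1}-(a_j[c]+b_j[c])\,u_j+b_{j+1}[c]\,u_{j+1},$$

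where the first term is absent for $j=0$. Note that $b_0=0$. The exchange-driven growth equation is

$$\dot c=Q(c,c).\tag{1}$$

As in [1], a *solution* has nonnegative continuous components, has rates $a_j,b_j$ that are locally integrable in time, and satisfies (1) in integrated form. It is *conservative* if $\sum c_j$ and the mass $\sum jc_j$ are finite and constant.

Write

$$w_j=j+1,\qquad \langle g,c\rangle=\sum_j g_jc_j,\qquad \|c\|_p=\langle w^p,|c|\rangle,\qquad X_p=\{c:\|c\|_p<\infty\}.$$

A *solution in $X_p$* is one whose $X_p$ norm is bounded on compact time intervals.

**Theorem 1.** *Let $1\le q\le2$ and $K(j,k)\le A\,w_j^qw_k^q$. If $q>1$, assume that $K$ is nearly symmetric. Let $0\le c^0\in X_q$.*

**(a)** *On some interval $[0,T]$, $T>0$, there is a conservative solution $c\in C([0,T];X_q)$ with $C^1$ components and $c(0)=c^0$. It is a solution in every $X_p$ that contains $c^0$.*

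**(b)** *Such a solution exists on $[0,\infty)$ if $q=1$, or if*

$$K(j,k)\le A\,(w_j^\mu w_k^\nu+w_j^\nu w_k^\mu),\qquad \mu,\nu\le q,\quad \mu+\nu\le3.\tag{2}$$

**(c)** *A solution in $X_{2q}$ coincides with every solution in $X_q$ that has the same initial value, as long as both are defined. In particular, if $c^0\in X_{2q}$, the solution above is unique in $X_q$.*

### Previous results

Theorem 1 contains the following statements. Numbers from [1] refer to the arXiv text.

| Kernel | Esenturk [1] | Best previous existence result | Choice of $q$ |
|---|---|---|---|
| $K\le Cjk$ | Global existence for data in $X_p$, $p>1$; uniqueness in $X_2$ (Thms 1, 5, Cor. 2) | Data in $X_1$: Schlichting [2] | $1$ |
| Nearly symmetric, (2) with $\mu,\nu\le2$ | Global existence for data in $X_p$, $p>2$; uniqueness in $X_4$ (Thms 2, 6) | Symmetric $K$, data in $X_{\max(1,\mu,\nu)}$: Si and Giri [3] | $\max(1,\mu,\nu)$ |
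| Nearly symmetric, $K\le Cj^2k^2$ | Local existence for data in $X_p$, $p>2$; uniqueness in $X_4$ (Cor. 3, Thm 6) | Symmetric $K$, data in $X_2$: [3] | $2$ |

Theorems 3 and 4 of [1] are also special cases, with $q=1$ and $q=2$. Its positivity statement (Theorem 7) follows from $\dot c_j\ge-(a_j+b_j)c_j$. Bounds stated in [1] "for large $j,k$" are used in its proofs for all $j,k$, and we read them that way. Finitely many exceptional pairs only change $A$. Product kernels were treated in [4], and a continuous model in [5].

### What is new

The earlier proofs treat general and symmetric kernels separately. In the symmetric case, [1] and [3] use a summation identity with three boundary terms, whose signs are checked for each weight. To reach the endpoint spaces, [2] and [3] construct a weight adapted to the initial datum by a de la Vallée-Poussin lemma and propagate it. In [3] this needs further convexity inequalities. Uniqueness in [1] takes two more computations with boundary terms.

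Here Lemma 2 replaces all of these steps. Its three instances

$$w^p,\qquad \min(w^q,\,w^{q+1}/n),\qquad \min(w^q,\,n)$$

give moment bounds, compactness and uniqueness respectively. The complete proof is Section 2. It uses only finite-dimensional ODE theory, Gronwall's lemma, the Arzelà–Ascoli theorem and the usual convergence theorems. Part (c) is also stronger than in [1], since only one of the two solutions needs the higher moment.

I keep the classical framework of truncation and compactness, and the weighted $\ell^1$ distance for uniqueness, from [1, 7]. The birth–death viewpoint appears in [2, 6], and a symmetric truncation of the kernel in [5]. Stability of supersolutions under minima is a standard fact of potential theory.

Sections 3 and 4 are not needed for Theorem 1. Section 3 shows that uniqueness fails below the second moment. Section 4 proves the non-existence theorems of [1], with a necessary correction and for all data of positive mass, and the gelation conjecture of [1] for symmetric kernels.

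## 2. Proof of Theorem 1

Constants $C$ depend only on $A$ and the exponents involved. Since $|a_j[c]|,|b_j[c]|\le A\|c\|_qw_j^q$, the bilinear map $Q$ satisfies

$$\|Q(c,u)\|_p\le C\|c\|_q\|u\|_{p+q}\qquad(p\ge0).\tag{3}$$

Shifting indices gives

$$\langle g,Q(c,u)\rangle=\langle L_cg,u\rangle,\qquad (L_cg)_j=a_j(g_{j+1}-g_j)+b_j(g_{j-1}-g_j).$$

This is valid if $K$ has finite support, or if $g$ is bounded and $c,u\in X_q$.

**Lemma 2.** *Let $0\le c\in X_q$ and $g=\min(w^p,\lambda w^r)$, where $p,r\ge0$ and $\lambda>0$. Then $L_cg\le C\|c\|_q\,g$, with $C$ independent of $\lambda$.*

*Proof.* We have

$$a_j\le A\|c\|_qw_j^q\le A\|c\|_qw_j^2,\qquad a_j-b_j\le A\|c\|_qw_j.$$

The second bound follows from the first if $q=1$ or $j=0$. Otherwise near symmetry gives $a_j-b_j=-K(j,0)c_0\le0$. For $p>0$ and $h=1/w_j\in(0,1]$,

$$\frac{(L_cw^p)_j}{w_j^p}=a_j\big[(1+h)^p+(1-h)^p-2\big]+(a_j-b_j)\big[1-(1-h)^p\big].\tag{4}$$

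The first bracket is at most $Ch^2$, and the second lies in $[0,Ch]$. Also $L_c1=0$. So the claimed inequality holds for $w^p$ and for $\lambda w^r$.

Given $j$, let $f$ be one of these two sequences with $f_j=g_j$. Since $g\le f$ and $a_j,b_j\ge0$, we get $(L_cg)_j\le(L_cf)_j\le C\|c\|_qg_j$. ∎

### Existence

**Step 1: truncation.** The kernel $K(j,k)\mathbf 1_{\{j,k<N\}}$ satisfies the same hypotheses as $K$, with the same constants. Its equation is $\dot c=Q(P_Nc,P_Nc)$, where $P_N$ sets the components $j\ge N$ to zero. Only $c_0,\dots,c_N$ move, so this is a finite polynomial ODE. Let $c^N$ be its solution starting from $c^0$.

The ODE preserves nonnegativity, because $\dot c_j\ge0$ whenever $c\ge0$ and $c_j=0$. It conserves $\|c\|_0$ and $\|c\|_1$, because $L_c1=0$ and $\langle L_cw,c\rangle=\sum_j(a_j-b_j)c_j=0$. Hence $c^N$ is global. For every $g$ as in Lemma 2 with $\langle g,c^0\rangle<\infty$,

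$$\frac d{dt}\langle g,c^N\rangle\le C\,y\,\langle g,c^N\rangle,\qquad\text{where } y=\|c^N\|_q.\tag{5}$$

**Step 2: a bound on $y$, uniform in $N$.** Taking $g=w^q$ gives $\dot y\le Cy^2$. This bounds $y$ on some interval $[0,T]$ independent of $N$.

Under the hypotheses of (b), every $T$ will do. If $q=1$, then $y$ is constant. If $q>1$, the last term of (4) is nonpositive for $j\ge1$ and equals $a_0$ for $j=0$. Thus $(L_cw^q)_j\le Cw_j^{q-2}a_j$, and

$$\dot y\le C\sum_{j,k}w_j^{q-2}K(k,j)\,c^N_jc^N_k\le C\sum_{j,k}(w_j^qw_k+w_jw_k^q)\,c^N_jc^N_k=2C\|c^0\|_1\,y.$$

For the second inequality, (2) bounds $w_j^{q-2}K(k,j)$ by two monomials $w_j^\alpha w_k^\beta$ with $\alpha,\beta\le q$ and $\alpha+\beta\le q+1$. If $w_j\ge w_k$, such a monomial is at most $w_j^qw_k^{\alpha+\beta-q}\le w_j^qw_k$. The other case is symmetric.

**Step 3: the limit.** Apply (5) and Gronwall's lemma with $g=\min(w^q,w^{q+1}/n)$. For all $N$ and $t\le T$,

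$$\sum_{j\ge n}w_j^qc_j^N(t)\le B\sum_j\min(1,w_j/n)\,w_j^qc_j^0,\tag{6}$$

with $B$ independent of $N$ and $n$. The right side tends to $0$ as $n\to\infty$, by dominated convergence.

By (3), $|\dot c_j^N|\le Cy^2$. The Arzelà–Ascoli theorem and a diagonal argument give a subsequence along which every component converges uniformly on $[0,T]$, and on every $[0,T]$ in case (b). By (6), both $c^N$ and $P_Nc^N$ converge to the limit $c$ in $C([0,T];X_q)$.

By (3), $Q:X_q\times X_q\to X_0$ is continuous. So the integrated equation passes to the limit, and $c$ has $C^1$ components. Both conservation laws pass to the limit because $q\ge1$. If $c^0\in X_p$, then (5) with $g=w^p$ and Fatou's lemma bound $\|c\|_p$ on $[0,T]$. This proves (a) and (b).

### Uniqueness

Let $c$ be a solution in $X_{2q}$ and $d$ a solution in $X_q$, with $c(0)=d(0)$. Then $e=c-d$ satisfies $\dot e=Q(d,e)+Q(e,c)$. The off-diagonal coefficients of $Q(d,\cdot)$ are nonnegative, so for almost every $t$,

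$$\frac d{dt}|e_j|\le Q_j(d,|e|)+|Q_j(e,c)|.$$

Integrate in time and sum against the bounded weight $g=\min(w^q,n)$. Lemma 2 and (3) give

$$\langle g,|e(t)|\rangle\le\int_0^t\big(\langle L_dg,|e|\rangle+\|Q(e,c)\|_q\big)\,ds\le C\int_0^t\big(\|d\|_q+\|c\|_{2q}\big)\|e\|_q\,ds.$$

Let $n\to\infty$. Gronwall's lemma gives $e=0$. This completes the proof of Theorem 1. ∎

## 3. Uniqueness fails below the second moment

**Proposition 3.** *There is a kernel $K(j,k)\le jk$ such that, for every $p\in[1,2)$, some initial value has two global conservative solutions in $X_p$.*

So the existence theorem for $K\le Cjk$ cannot come from an argument that also yields uniqueness. The gap between the hypotheses for existence and uniqueness, listed as open in [2, §1.4], is therefore real. In particular, an arbitrary moment $p>1$ does not suffice for uniqueness, contrary to a remark there.

*Proof.* For $n,m\ge1$ put

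$$K(5n+r,\,5m+s)=nm\quad\text{if }(r,s)\in\{(0,1),(0,-2),(-1,0),(2,0)\},$$

and put $K=0$ otherwise. Fix $\theta\in(p-1,1)$. Let $c^0_{5n}=n^{-2-\theta}$ for $n\ge1$, with all other components zero. Then $c^0\in X_p$ is a stationary solution.

The function $\Phi(\tau)=\sum_{n\ge1} n^{-1-\theta}(1-e^{-n\tau})$ is continuous, increasing and bounded. The terms with $n\ge1/\tau$ show that $\Phi(\tau)\ge\mathrm{const}\cdot\tau^\theta$ on $(0,1]$. Hence $t=\int_0^{\tau(t)}du/\Phi(u)$ defines a global solution of $\dot\tau=\Phi(\tau)$, with $\tau(0)=0$ and $\tau(t)>0$ for $t>0$.

Put $x_n=n^{-2-\theta}e^{-n\tau}$ and $\sigma=\sum nx_n$. Let $y_n,z_n\ge0$ solve the linear system

$$\dot y_n=\tfrac12n\dot\tau x_n+n\sigma(z_n-y_n),\qquad \dot z_n=n\sigma(y_n-z_n),\qquad y_n(0)=z_n(0)=0.$$

Then $x_n+2y_n+2z_n$ is constant, so $\sum n(y_n+z_n)=\frac12\Phi(\tau)=\frac12\dot\tau$.

Set $c_{5n}=x_n$, $c_{5n\pm1}=y_n$, $c_{5n\pm2}=z_n$ and $c_0=c_1=c_2=0$. The only nonzero rates are

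$$a_{5n}=b_{5n}=\tfrac12n\dot\tau,\qquad a_{5n+1}=b_{5n+2}=b_{5n-1}=a_{5n-2}=n\sigma.$$

Thus $c$ is a nonstationary solution of (1) starting from $c^0$. Each block $\{5n-2,\dots,5n+2\}$ keeps its number and its mass, so $c$ is conservative and bounded in $X_p$. ∎

## 4. Faster kernels

**Theorem 4.** *Let $K(j,0)=0$ for all $j$, and let $\kappa,\varepsilon>0$.*

**(a)** *Suppose $K$ is symmetric and $K(j,k)\ge\kappa j^\mu k^\nu$ for $j,k\ge1$, where $\mu+\nu>3$. If a conservative solution of mass $\rho>0$ exists on $[0,T]$, then $T\le\zeta(\mu+\nu-2)/(\kappa\rho)$, where $\zeta$ is the Riemann zeta function.*

**(b)** *Suppose $K(j,k)\ge\kappa j^\beta$ for $j,k\ge1$, and either*

- *(i) $\beta>2$ and $K$ is symmetric, or*
- *(ii) $\beta>1$ and $K(k,j)\ge(1+\varepsilon)K(j,k)$ for $j>k\ge1$.*

*Then no conservative solution of positive mass exists on any interval $[0,T]$ with $T>0$.*

Part (a) is the conjecture of [1] for symmetric kernels, in the form that conservation must fail in finite time. Product kernels were studied in [4], and the case $\mu=2$ was proved under further assumptions in [3]. The argument below adapts a gelation argument for Smoluchowski's equation [8, 9].

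Part (b) corresponds to Theorems 8 and 9 of [1], without their conditions on the initial tail. Case (i) for data with all moments finite is treated in [3]. The remark below explains the word "conservative".

*Proof.* Put $U_m=\sum_j(j-m)_+c_j$, so that $0\le U_m\le\rho$, where $\rho$ is the mass. By conservation, $U_m$ differs by a constant from the finite sum $\sum_j(m-j)_+c_j$. Hence, for almost every $t$,

$$\dot U_m=\sum_{j\le m}b_jc_j-\sum_{j<m}a_jc_j=b_mc_m+\sum_{j<m\le k}\big(K(j,k)-K(k,j)\big)c_jc_k.\tag{7}$$

In all our cases, every term in the last expression is nonnegative.

(a) By symmetry, $K(j,k)\ge\kappa(jk)^\gamma$ with $\gamma=(\mu+\nu)/2$. So (7) gives $\kappa m^\gamma\int_0^Tc_m\sum_kk^\gamma c_k\,dt\le\rho$. Multiply by $m^{2-2\gamma}$, sum over $m\ge1$, and use the Cauchy–Schwarz inequality:

$$\kappa T\rho^2\le\kappa\int_0^T\Big(\sum_{m\ge1}m^{2-\gamma}c_m\Big)\Big(\sum_{k\ge1}k^\gamma c_k\Big)dt\le\rho\,\zeta(2\gamma-2).$$

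(b) Suppose such a solution exists. For $t>0$ the support of $c(t)$ is infinite. Indeed, if $m\ge1$ were its largest element, (7) would give $0=U_m(t)\ge\int_0^tK(m,m)c_m^2\,ds>0$.

After shifting time and shrinking $T$, we may therefore assume that $U_m(0)>0$ for all $m$, and that some $c_i$ with $i\ge1$ has a positive lower bound on $[0,T]$. We have

$$c_m=U_{m+1}-2U_m+U_{m-1},\qquad \sum_{k\ge m}c_k=U_{m-1}-U_m.$$

Keeping only interactions with size $i$ in (7), we get $\dot U_m\ge(\mathcal AU)_m$ for $m>i$. Here, for some $\kappa'>0$, the operator $\mathcal A$ and a sequence $\phi$ are defined by

$$\begin{aligned}
\text{(i)}\quad&(\mathcal Au)_m=\kappa'm^\beta(u_{m+1}-2u_m+u_{m-1}),&\phi_m&=\frac2{\kappa'}\sum_{k>m}(k-m)k^{-\beta},\\
\text{(ii)}\quad&(\mathcal Au)_m=\kappa'm^\beta(u_{m-1}-u_m),&\phi_m&=\frac2{\kappa'}\sum_{k>m}k^{-\beta}.
\end{aligned}$$

In both cases $\mathcal A\phi=2$ and $\phi_m\downarrow0$. Fix $n\ge i$ with $\phi_n\le T/2$, and put $\delta=U_n(0)/T>0$. For $\eta>0$ define

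$$W_m(t)=U_m(t)+\eta m-\delta\,(t-T/2+\phi_m),\qquad m\ge n,\quad 0\le t\le T.$$

Then $W\ge0$ at $t=0$, at $m=n$ (since $U_n$ is nondecreasing), and for all large $m$. For $m>n$ we have $\dot W_m\ge(\mathcal AW)_m+\delta$ almost everywhere.

A negative minimum of $W$ would be attained at some $m>n$ and $t>0$, where $(\mathcal AW)_m\ge0$. By continuity, $\dot W_m\ge\delta/2$ almost everywhere just before $t$, which contradicts minimality. So $W\ge0$.

Letting $\eta\to0$ gives $U_m(T)\ge\delta T/2$ for all $m\ge n$. But finite mass forces $U_m(T)\to0$. ∎

**Remark (conservation cannot be dropped).** Theorems 8 and 9 of [1] do not mention conservation, but their proofs use tail identities (Lemma 3 there) that presuppose no flux at infinity. Without such an assumption the statements are false.

To see this, start from $K(j,k)=\max(j,k)^4$ or $K(j,k)=(1+\mathbf 1_{j<k})\max(j,k)^4$ for $j,k\ge1$, with $K(j,0)=0$. Take $c_j=2^{-j}$ for $j\ge1$. The fluxes $I_j=a_jc_j-b_{j+1}c_{j+1}$ do not depend on $c_0$, and $D=\sum_j|I_j|$ is finite. Now add

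$$4^j\Big(jD+\sum_{i<j}I_i\Big)\ge0$$

to $K(j,j)$ for each $j\ge1$. Every flux becomes $-D$. Hence $c_0=Dt$, $c_j=2^{-j}$ solves (1) and has all moments bounded on bounded intervals. Yet the kernel and the initial value satisfy the hypotheses of Theorem 9, respectively Theorem 8, of [1] with $\beta=4$.
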